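\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MVol}{\operatorname{MultiVol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Harnack varieties: a Mikhalkin--Rullg{\aa}rd theorem in every dimension}
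\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P25, 14T20, 32A60}
\keywords{Amoebas, multivolume, Harnack curves, multiHarnack varieties, Hadamard products, symmetric powers, quantum index}

\begin{document}

\begin{abstract}
The amoeba of a $k$-dimensional variety of degree $d$ in $\PP^{2k}$ is covered at least $m$ times over a set of volume at most $\pi^{2k}d^2/m$. For $k=1$, Mikhalkin and Rullg{\aa}rd showed that equality characterises simple Harnack curves. We determine the equality cases for all $k$, $d$ and $m$, among the varieties which meet the coordinate subspaces properly and have one normal crossing corner. Equality forces $m=2^k$, and forces the variety to be a translate of a coordinatewise product of $k$ real M-curves. For each $k\ge2$ exactly two families occur: the $k$-th symmetric powers of a curve whose boundary points satisfy a parity condition, and the products of a $(k-1)$-th symmetric power with a second curve which visits the coordinate hyperplanes in the order of a star polygon.
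\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset(\C^*)^{2k}$ be an irreducible variety of dimension $k$, and let $X\subset\PP^{2k}$ be its closure, of degree $d$. We write $\Log z=(\log|z_1|,\dots,\log|z_{2k}|)$, so that $\A(V)=\Log(V)$ is the amoeba of $V$ in the sense of \cite{GKZ94}, and we denote by $N(x)$ the number of points of $V$ over $x\in\R^{2k}$.

For $k=1$ the area of the amoeba is at most $\pi^2d^2/2$, by Passare and Rullg{\aa}rd \cite{PR04}. Mikhalkin and Rullg{\aa}rd \cite{MR01} discovered that a complex curve reaching this value is, after a multiplicative translation, a simple Harnack curve \cite{Mik00}. Such a curve is real, its normalisation has the largest possible number of ovals, and one oval meets the three coordinate lines one after the other. The search for varieties of higher dimension which play the same role is a long-standing problem. For projective hypersurfaces, the direct generalisation yields only hyperplanes \cite{BMRS}.

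Mikhalkin \cite{Mik17} proposed to look at half-dimensional varieties instead. He bounded the multivolume $\MVol(V)=\int N\,dx$, and his bound gives
\begin{equation}\label{eq:chain}
m\Vol\{x:N(x)\ge m\}\ \le\ \MVol(V)\ \le\ \pi^{2k}d^2\qquad(m\ge1).
\end{equation}
Since $N\ge2$ almost everywhere on the amoeba, the case $m=2$ is his estimate $\Vol(\A(V))\le\pi^{2k}d^2/2$. For real varieties with $k\ge2$, Nisse \cite{Nis26a} proved that $N\ge4$ almost everywhere on the amoeba, and the case $m=4$ is his estimate $\Vol(\A(V))\le\pi^{2k}d^2/4$. The equality cases have been studied for linear spaces and for real surfaces. In \cite{Nis26a}, which corrects a statement of \cite{NP17}, the real $k$-planes in general position with $N=2^k$ are shown to be the symmetric powers of real lines, and $N=2$ is excluded for planes in general position in $(\C^*)^4$. In \cite{Nis26c} the real surfaces giving equality with $m=4$ are shown to be, locally, coordinatewise products of two curves, and products of two real-rooted curves are analysed by means of a pentagram principle.

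This paper determines the equality cases of \eqref{eq:chain} in all dimensions and degrees, with no assumption of reality and no assumption on $m$.

\subsection*{Harnack varieties}
We say that $V$ is \emph{in general position} if every point of $X$ has at most $k$ vanishing homogeneous coordinates, that is, if $X$ meets the coordinate subspaces properly. Such a variety is \emph{multiHarnack} \cite[Definition 3.2]{Mik17} if $\MVol(V)=\pi^{2k}d^2$. We say that $V$ \emph{has a corner} if, after a permutation of the homogeneous coordinates, the normalisation of some branch of $X$ at some point is a germ
\begin{equation}\label{eq:corner}
\phi(t)=\big(t_1^{m_1},\dots,t_k^{m_k},\,p_1e^{g_1(t)},\dots,p_ke^{g_k(t)}\big),\qquad t\in(\C^k,0),
\end{equation}
with $m_j\ge1$, $p_j\in\C^*$, $g$ holomorphic and $g(0)=0$. This holds, for example, if $X$ is smooth and transversal to one coordinate $k$-plane at a single point. No other smoothness is required.

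An \emph{admissible curve} is a smooth connected real projective curve $C$ with a nonconstant real morphism to $\PP^{2k}$, such that at most one of the coordinates $Z_0,\dots,Z_{2k}$ vanishes at each point. The points where a coordinate vanishes are its \emph{punctures}. The components of $\R C$ are called ovals, and $C$ is an M-curve if their number exceeds the genus by one. The \emph{word} of an oval is obtained by running once around it and writing the letter $a$ exactly $l$ times at each zero of order $l$ of $Z_a$. A \emph{transversal} of a word is a permutation of $0,\dots,2k$ obtained by keeping one occurrence of each letter. Finally $C_1\odot\dots\odot C_k$ denotes the Hadamard product, the set of coordinatewise products of points of the $C_j$.

\begin{definition}\label{def:H}
A \emph{Harnack variety} is the part in $(\C^*)^{2k}$ of one of the following products. Here $C$ and $C'$ are admissible M-curves of degrees $e$ and $e'$, each having all its punctures on a single oval.

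\emph{Type I}: $C^{\odot k}$, where all transversals of the word of $C$ have the same parity.

\emph{Type II}: $C^{\odot(k-1)}\odot C'$ with $k\ge2$, where, up to a permutation of the coordinates and the choice of starting points and directions on the ovals, the words of $C$ and $C'$ are
$$0^e\,1^e\,2^e\cdots(2k)^e\qquad\text{and}\qquad 0^{e'}2^{e'}\cdots(2k)^{e'}\,1^{e'}3^{e'}\cdots(2k-1)^{e'}.$$
\end{definition}

A \emph{fold} of a map between manifolds of equal dimension is a point near which it has the form $(u,x')\mapsto(u^2,x')$. Folds of $\Log|_V$ are taken on smooth branches of $V$.

\begin{theorem}\label{thm:main}
Let $V\subset(\C^*)^{2k}$ be an irreducible variety of dimension $k\ge1$ and degree $d$, in general position and with a corner. The following conditions are equivalent.

$(\mathrm a)$ $\Vol\{N\ge m\}=\pi^{2k}d^2/m$ for some integer $m\ge1$.

$(\mathrm b)$ $V$ is multiHarnack, and no fold of $\Log|_V$ lies over the interior of $\A(V)$.

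$(\mathrm c)$ $N=2^k$ almost everywhere on $\A(V)$, and $\Vol(\A(V))=\pi^{2k}d^2/2^k$.

$(\mathrm d)$ $V$ is a multiplicative translate of a Harnack variety.
\end{theorem}

\begin{corollary}\label{cor:main}
Every Harnack variety is in general position and has a corner. Its normalisation is $\Sym^kC$ for type I and $\Sym^{k-1}C\times C'$ for type II, a smooth real variety which is maximal for the Smith--Thom inequality. Its degree is $e^k$, respectively $ke^{k-1}e'$. All degrees $e,e'\ge1$ occur, and so do all M-curves $C,C'$.
\end{corollary}

For $k=1$ only type I exists, the word is $0^e1^e2^e$, and we recover the description of the projective curves of maximal area in \cite{MR01,Mik00}. For $d=1$ the theorem says that a complex $k$-plane in general position whose amoeba map has constant multiplicity is a translate of a symmetric power of a real line. For $k=2$, type II contains the pentagram products of \cite{Nis26c}. In particular, among the varieties of the theorem, the bound with the factor $\frac12$ is attained only for $k=1$, and the bound for real varieties with the factor $\frac14$ only for $k=2$. We do not treat varieties outside general position, and we do not classify all multiHarnack varieties; see Section \ref{sec:open}.

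The proof has a local, a global and a combinatorial part. Near the corner, condition $(\mathrm b)$ determines the shape of the Taylor series of $g$ order by order, and shows that $V$ is a product of real curves. First-order models at corners were used for linear spaces in \cite{Nis26a,Nis26b}. Abel's theorem on traces then shows that the factors are M-curves. Finally the multivolume is the exterior product of the quantum indices of the factors, in the sense of \cite{MikQ,Blo21}, and this reduces the classification to a problem on cyclic orders.

\subsection*{Organisation of the paper}
Section \ref{sec:notation} contains the preliminaries and the implication from $(\mathrm a)$ to $(\mathrm b)$. Section \ref{sec:corner} carries out the analysis at the corner, Section \ref{sec:products} studies multiHarnack products of real curves, and Section \ref{sec:lines} solves the problem on cyclic orders. Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:main} and gives examples, and Section \ref{sec:open} states two questions.

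\section{Notation and preliminaries}\label{sec:notation}

Let $\rho_1,\dots,\rho_{2k}$ be the standard basis of $\R^{2k}$ and $\rho_0=-\sum_{a\ge1}\rho_a$, so that $\log z=\sum_a\rho_a\log Z_a$. We identify $\Lambda^{2k}\R^{2k}$ with $\R$ by $\rho_1\wedge\dots\wedge\rho_{2k}=1$. Permutations of the $Z_a$ act on $\R^{2k}$ by unimodular linear maps and affect none of our conditions. We put $\theta=\Arg z=\im\log z$ and $\T=(S^1)^{2k}$. For a smooth point $z\in V$, we denote by $W_z\subset\C^{2k}$ the tangent space in the coordinates $\log z$.

The following facts are from \cite[Section 2]{Mik17}. On $V$ the form $\Omega=d\theta_1\wedge\dots\wedge d\theta_{2k}$ coincides with the pullback of the volume form under $\Log$, and it vanishes at $z$ if and only if $W_z\cap\overline{W_z}\ne0$. Hence $\MVol(V)=\int_V|\Omega|$. Let $\bar V$ be the conjugate variety and
$$\delta:V\times\bar V\to(\C^*)^{2k},\qquad\delta(z,w)=z/w .$$
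We call the points $(z,\bar z)$ \emph{real}. Since $\delta(z,\bar z)=e^{2i\theta}$, the multivolume is $\pi^{2k}$ times the average, over $\varepsilon\in\T$, of the number of real points of $\delta^{-1}(\varepsilon)$. From now on $V$ is in general position.

\begin{lemma}\label{lem:gp}
(a) The map $\delta$ is dominant of degree $d^2$, and $\Omega\not\equiv0$ on $V$.

(b) All fibres of $\Log|_V$ are finite.

(c) Fix $\varepsilon_{k+1},\dots,\varepsilon_{2k}\in\C^*$. For $(\varepsilon_1,\dots,\varepsilon_k)$ outside a proper algebraic subset, only finitely many points $(z,w)\in(X\times\bar X)\cap(\C^{2k}\times\C^{2k})$ satisfy $z=\varepsilon w$.
\end{lemma}

\begin{proof}
A coordinate subspace of codimension $j$ meets $X$ in dimension at most $k-j$. As $2(k-j)<2k-j$ for $j\ge1$, the intersection $X\cap\varepsilon\bar X$ lies in the torus for general $\varepsilon$. By generic smoothness and B\'ezout's theorem it consists of $d^2$ points. The real points are Zariski dense, so the Jacobian of $\delta$ is nonzero at one of them. This proves (a).

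The fibre over $x$ lies in $V\cap e^{2x}\bar V^{-1}$. If it is infinite, this variety contains a curve. At a point at infinity of the curve, the orders of $Z_0,\dots,Z_{2k}$ are not all equal. By general position of $V$ and of $\bar V$, their minimum and their maximum are each attained at least $k+1$ times, which is impossible. This proves (b).

For (c), let $Z$ be the set of pairs satisfying the last $k$ equations. The projection of $\bar X$ to $(Z_0:Z_{k+1}:\dots:Z_{2k})$ is finite, so $Z\to X$ has finite fibres. For $S\subset\{1,\dots,k\}$ let $Z_S$ be the part of $Z$ where $z_j=w_j=0$ exactly for $j\in S$. Then $\dim Z_S\le k-|S|$, so the morphism $(z_j/w_j)_{j\notin S}:Z_S\to(\PP^1)^{k-|S|}$ has finite general fibres.
\end{proof}

Thus $V$ is multiHarnack if and only if, for almost every $\varepsilon\in\T$, all points of $\delta^{-1}(\varepsilon)$ are real. Part (a) of the next lemma is a form of \cite[Lemma 2.7]{Nis26c}.

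\begin{lemma}\label{lem:mh}
Let $V$ be multiHarnack.

(a) If $z\ne w$ are smooth points of $V$ with $\Log z=\Log w$, then $W_z\cap\overline{W_w}\ne0$.

(b) No multiplicative translation other than the identity preserves $V$.

(c) The map $\Arg$ has no fold on a smooth branch of $V$.
\end{lemma}

\begin{proof}
If (a) failed, $\delta$ would be locally invertible at the nonreal point $(z,\bar w)$, whose image lies in $\T$. An open subset of $\T$ would then have nonreal preimages. For (b), a nontrivial stabiliser is an algebraic subgroup of the torus, so it contains an element $c\ne1$ of finite order. Since $W_{cz}=W_z$, part (a) gives $\Omega\equiv0$, a contradiction. For (c), $\delta$ is the complexification of $e^{2i\Arg}$, and the complexification of $(u,x')\mapsto(u^2,x')$ has nonreal preimages over an open set of real values.
\end{proof}

\begin{lemma}\label{lem:local}
Let $S=\{\varphi=0\}\subset\R^{2k}$, with $d\varphi\ne0$, be a piece of real analytic hypersurface which is semialgebraic in the coordinates $e^{x_a}$. Over a dense open subset of $S$, all points of $V$ are smooth, and near each of them $\Log$ has the form $(u,x')\mapsto(\pm u^j,x')$ with $j\ge1$, the first coordinate of the target being $\varphi$.
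\end{lemma}

\begin{proof}
By Lemma \ref{lem:gp}(b), the semialgebraic set $V\cap\Log^{-1}(S)$ has dimension at most $2k-1$. Outside a subset of smaller dimension, it is a smooth hypersurface of the smooth locus of $V$ on which $\Log$ is an immersion. Since $\Log$ is proper, over a neighbourhood of a general point of $S$ it consists of finitely many such sheets. After moving the point we may assume that $\varphi\circ\Log$ has constant order of vanishing along each sheet, and this gives the stated form.
\end{proof}

\begin{proposition}\label{prop:nofold}
If $N$ is constant almost everywhere on $\A(V)$, then no fold of $\Log|_V$ lies over the interior of $\A(V)$.
\end{proposition}

\begin{proof}
Otherwise the interior contains a hypersurface $S=\{\varphi=0\}$ of values of folds. Choose $x\in S$ as in Lemma \ref{lem:local}. Put $\eta=d\varphi(x)$, and let $Q$ be the Hessian of $\varphi$ restricted to $T_xS$. At a point over $x$ with $j\ge2$, the pluriharmonic function $\eta\cdot\Log$ has a critical point, so its Hessian has signature zero. This Hessian is
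$$\operatorname{Hess}(\pm u^j)-Q\circ d\Log ,$$
and $(du,d\Log)$ is an isomorphism of the tangent space onto $\R\oplus T_xS$. Hence the signature of $Q$ is $\pm1$ if $j=2$, with the sign of $\pm u^2$, and it is $0$ if $j>2$. One point over $x$ has $j=2$. Therefore all critical points over $x$ have $j=2$ and the same sign. So $N$ jumps across $S$, although both sides lie in the amoeba, a contradiction.
\end{proof}

\section{The amoeba map near a corner}\label{sec:corner}

In this section $V$ has a corner \eqref{eq:corner} and satisfies condition $(\mathrm b)$. The map $\log\phi$ differs from $t\mapsto(\log t,g(t))$ by a translation and a real linear automorphism. We may therefore use the real and imaginary parts of the latter in place of $\Log$ and $\Arg$. For the same reason we may rotate the variables $t_j$ and compose $g$ with real linear automorphisms. Put $b_j=\partial_jg(0)\in\C^k$.

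\subsection{The linear part}
The last step of the next proof is the local form of a theorem of Kummer and Shamovich on real fibered morphisms \cite[Theorem 2.19]{KS20}.

\begin{lemma}\label{lem:Delta}
The function $\Delta(\vartheta)=\det\big(\im(b_1e^{i\vartheta_1}),\dots,\im(b_ke^{i\vartheta_k})\big)$ is not identically zero.
\end{lemma}

\begin{proof}
It is the Jacobian at $0$ of the holomorphic germ
$$F_\vartheta(r)=\tfrac1{2i}\big(g(e^{i\vartheta}r)-\overline{g(e^{i\vartheta}\bar r)}\big),\qquad r\in(\C^k,0).$$
The points $z=\phi(e^{i\vartheta}r)$ and $w=\overline{\phi(e^{i\vartheta}\bar r)}$ satisfy $z=\varepsilon w$ with $\varepsilon=\big((e^{2im_j\vartheta_j})_j,\ (p/\bar p)e^{2iF_\vartheta(r)}\big)$. By Lemma \ref{lem:gp}(c), the germ $F_\vartheta$ is finite, hence open, for almost every $\vartheta$.

Let $E$ be a proper analytic subset, containing the coordinate hyperplanes, outside which $\phi^{-1}(\phi(t))=\{t\}$. For almost every $\vartheta$ and almost every small $y\in\R^k$, each solution of $F_\vartheta(r)=y$ has $e^{i\vartheta}r\notin E$, and the pair $(z,w)$ is real because $V$ is multiHarnack. Hence $r$ is real. By openness, $F_\vartheta^{-1}(\R^k)\subset\R^k$.

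Let $v\in\R^k\setminus\{0\}$. Parametrise a branch of the curve $F_\vartheta^{-1}(\C v)$ injectively by $r(s)$, in such a way that $F_\vartheta(r(s))=s^jv$. Then $r(s)$ is real both for $s\in\R$ and for $s\in e^{i\pi/j}\R$, so it is a power series in $s^j$. Thus $j=1$, and $v$ lies in the image of $dF_\vartheta(0)$.
\end{proof}

\begin{lemma}\label{lem:real}
Each $b_j$ is a complex multiple of a real vector.
\end{lemma}

\begin{proof}
We treat $b_1$. Since $\Delta$ is linear in $(\cos\vartheta_1,\sin\vartheta_1)$, it has a zero at which $\partial_1\Delta\ne0$. Rotate the $t_j$ so that this zero is $\vartheta=0$, and write $b_j=u_j+iv_j$ with $u_j,v_j$ real. Then $u_1,v_2,\dots,v_k$ is a basis of $\R^k$, and there is a relation $\sum\lambda_jv_j=0$ with $\lambda_1=1$. Suppose that $v_1\ne0$, so that $L=\{j:\lambda_j\ne0\}$ has at least two elements. We shall find a fold over the interior of the amoeba.

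For $\epsilon>0$ the map $\Phi_\epsilon(t)=(\log|t|,\epsilon^{-1}\re g(\epsilon t))$ is the amoeba map up to affine changes of coordinates. It extends analytically to $\Phi_0(t)=(\log|t|,\re\sum b_jt_j)$. Let $J_\epsilon$ be its Jacobian in the coordinates $(\log|t|,\arg t)$. For $s\in\R^k$ with $s_j=1$ for $j\notin L$, the points $t=s+i\lambda$ and $t'=s-i\lambda$ satisfy
$$\Phi_0(t)=\Phi_0(t'),\qquad J_0(t)=\pm\det(s_jv_j+\lambda_ju_j)_{j}.$$
This determinant has degree at most one in each $s_j$, $j\in L$. It is not constant, since the coefficient of $\prod_{j\in L\setminus\{1\}}s_j$ is $\det(u_1,v_2,\dots,v_k)$. So we can choose $s$ at which it vanishes and has a nonzero partial derivative.

The images of $d\Phi_0(t)$ and $d\Phi_0(t')$ span $\R^{2k}$. Indeed, a real covector $(\xi,\eta)$ annihilating both satisfies $\xi_j+(\eta\cdot b_j)t_j=\xi_j+(\eta\cdot b_j)t'_j=0$ for all $j$. This gives $\eta\cdot b_j=0$ for $j\in L$ and $\eta\cdot v_j=0$ for $j\notin L$. Thus $\eta$ annihilates $u_1,v_2,\dots,v_k$, and $(\xi,\eta)=0$.

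It follows that the $2k+1$ equations $\Phi_\epsilon(\tau)=\Phi_\epsilon(\tau')$, $J_\epsilon(\tau)=0$ have independent differentials at $\epsilon=0$, $(\tau,\tau')=(t,t')$. For small $\epsilon>0$ they define a nonempty manifold $S$ of dimension $2k-1$, along which $dJ_\epsilon(\tau)\ne0$ and the two images still span $\R^{2k}$. By Lemma \ref{lem:gp}(b), the map $(\tau,\tau')\mapsto\Phi_\epsilon(\tau)$ has finite fibres on $S$, so it is an immersion at some point. At this point the restriction of $\Phi_\epsilon$ to $\{J_\epsilon=0\}$ is an immersion at $\tau$, so $\tau$ is a fold. The image of $d\Phi_\epsilon(\tau)$ equals the image of the tangent space of $S$, which is contained in the image of $d\Phi_\epsilon(\tau')$. Hence $d\Phi_\epsilon(\tau')$ is onto, and $\tau$ lies over the interior of the amoeba. This contradicts $(\mathrm b)$, so $v_1=0$.
\end{proof}

After rotations all $b_j$ are real, and they are linearly independent by Lemma \ref{lem:Delta}. We may therefore assume that $g(t)=t+O(|t|^2)$.

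\subsection{The terms of higher order}
Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\C^k$.

\begin{lemma}\label{lem:split}
There are convergent power series $\alpha_j=(\alpha_{jl})_l$ and $\beta_j=(\beta_{jl})_l$ in one variable, with real coefficients and without constant terms, such that $\alpha_{jj}=0$, $\beta_j'(0)=\mathbf e_j$ and
\begin{equation}\label{eq:split}
g(t(s))=\sum_j\beta_j(s_j),\qquad\text{where}\quad t_l(s)=s_l\exp\sum_j\alpha_{jl}(s_j).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that real polynomials $\alpha_j,\beta_j$ with these normalisations satisfy
$$g(t(s))-\sum_j\beta_j(s_j)=h(s)+O(|s|^{n+1}),$$
where $h$ is homogeneous of degree $n\ge2$. For $n=2$ we can take $\alpha_j=0$ and $\beta_j(s)=s\mathbf e_j$. We claim that each component $h_l$ is a real linear combination of the monomials $s_j^n$ and $s_ls_j^{n-1}$. It suffices to treat $l=1$.

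Put $s=\epsilon\sigma$ and
$$\Lambda_\epsilon(\sigma)=\big(\log t(s)-\log\epsilon,\ \epsilon^{-1}g(t(s))\big),\qquad\Lambda^0_\epsilon(\sigma)=\big(\log t(s)-\log\epsilon,\ \epsilon^{-1}\textstyle\sum_j\beta_j(s_j)\big).$$
Both maps are analytic in $(\epsilon,\sigma)$ and equal $(\log\sigma,\sigma)$ at $\epsilon=0$, and
$$\Lambda_\epsilon=\Lambda_\epsilon^0+\big(0,\ \epsilon^{n-1}h(\sigma)+O(\epsilon^n)\big).$$
The map $\Lambda^0_\epsilon$ is a sum of functions of the single variables $\sigma_j$, each of which commutes with conjugation. Fix a point $\sigma^*$ with $\sigma^*_1>0$ and $\sigma^*_2,\dots,\sigma_k^*\notin\R$.

\emph{The real part.} Write $\re\Lambda_\epsilon=(x,y)$. Near $\sigma^*$, the functions $u=(x,y_2,\dots,y_k)$ and $\arg\sigma_1$ are local coordinates. Let $u^*$ be the value of $u$ at $\sigma^*$ for $\epsilon=0$. For $\epsilon=0$ we have $y_1=e^{x_1}\cos(\arg\sigma_1)$. So for small $\epsilon$ the function $y_1$ has a nondegenerate maximum $c_\epsilon(u)$ in the variable $\arg\sigma_1$. The points of maximum are folds, and the local image is $\{y_1\le c_\epsilon(u)\}$, in a neighbourhood independent of $\epsilon$. Define $c^0_\epsilon$ in the same way from $\Lambda_\epsilon^0$. As $y_1$ does not depend on $y_2,\dots,y_k$ at $\epsilon=0$, we get
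$$c_\epsilon(u^*)=c_\epsilon^0(u^*)+\epsilon^{n-1}\re h_1(\sigma^*)+O(\epsilon^n).$$
Conjugating one entry $\sigma_j^*$ with $j\ge2$ changes neither $u^*$ nor $c^0_\epsilon$. It cannot change $c_\epsilon(u^*)$, for the smaller of the two values would give a fold over the interior of the amoeba. So it does not change $\re h_1(\sigma^*)$.

Distinct monomials depend differently on the moduli $|\sigma_j|$, so this invariance holds for each term $c\,\sigma_1^{n_1}\cdots\sigma_k^{n_k}$ of $h_1$ separately. That is, $\re(ce^{i(n_2\vartheta_2+\dots+n_k\vartheta_k)})$ is even in each $\vartheta_j$. Therefore a nonzero term involving one of $\sigma_2,\dots,\sigma_k$ involves only one of them, and has a real coefficient.

\emph{The imaginary part.} Write $\im\Lambda_\epsilon=(\vartheta,\psi)$. Now $r=\re\sigma_1$, $\vartheta_1$ and $u=(\vartheta_j,\psi_j)_{j\ge2}$ are local coordinates near $\sigma^*$, and $\psi_1=r\tan\vartheta_1$ for $\epsilon=0$. Fix $u$ at its value at $\sigma^*$ for $\epsilon=0$. On the hypersurface $\{\sigma_1>0\}$ the map $\im\Lambda^0_\epsilon$ does not depend on $\sigma_1$. Hence there are constants $a_\epsilon,a'_\epsilon=O(\epsilon)$ such that, for $\Lambda_\epsilon^0$, we have $\psi_1=a_\epsilon'$ for all $r$ when $\vartheta_1=a_\epsilon$. For $\Lambda_\epsilon$ and $\vartheta_1=a_\epsilon+\epsilon^{n-1}v$ we obtain
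$$\psi_1=a'_\epsilon+\epsilon^{n-1}\big(rv+\im h_1(r,\sigma_2^*,\dots,\sigma_k^*)+O(\epsilon)\big),$$
with an analytic error term. Suppose that $\im\partial_1^2h_1(\sigma^*)\ne0$, and take $v=-\im\partial_1h_1(\sigma^*)$. Then for small $\epsilon>0$ the function $\psi_1$ has a nondegenerate critical point in $r$. This is a fold of $\Arg$, contrary to Lemma \ref{lem:mh}(c). So $\partial_1^2h_1(\sigma^*)$ is real for all admissible $\sigma^*$. Being holomorphic in $\sigma_2,\dots,\sigma_k$, it does not depend on them. The only term of $h_1$ divisible by $\sigma_1^2$ is thus a real multiple of $\sigma_1^n$, and the claim is proved.

A term $cs_j^n$ of $h_l$ is removed by adding $cs^n$ to $\beta_{jl}$. A term $cs_ls_j^{n-1}$ with $j\ne l$ is removed by subtracting $cs^{n-1}$ from $\alpha_{jl}$. By induction on $n$ we obtain real formal series satisfying \eqref{eq:split}. Restricting \eqref{eq:split} to the $j$-th axis gives $\beta_j(s)=g(s\mathbf e_j)$. For $l\ne j$, differentiating its $l$-th component in $s_l$ along this axis gives
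$$\partial_lg_l(s\mathbf e_j)\,e^{\alpha_{jl}(s)}+s\,\alpha'_{lj}(0)\,\partial_jg_l(s\mathbf e_j)=1.$$
Since $\partial_lg_l(0)=1$, all the series converge.
\end{proof}

\subsection{The product decomposition}
A \emph{system} is a list $C_1,\dots,C_k$ of admissible curves, divided into classes of sizes $k_1,\dots,k_r$, such that the curves of each class are equal. We denote by $Y$ the quotient of $\prod_jC_j$ by the permutations within the classes, a product of symmetric powers. A coordinatewise product of $k$ points of admissible curves has at most $k$ vanishing coordinates. So the product defines a morphism $Y\to\PP^{2k}$ with image in general position. It is finite, because the pullback of $\mathcal O(1)$ is ample.

\begin{proposition}\label{prop:product}
After a multiplicative translation, $X=C_1\odot\dots\odot C_k$ for a system such that $Y\to X$ is birational.
\end{proposition}

\begin{proof}
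By Lemma \ref{lem:split}, $(\log t,g(t))=\sum_j\gamma_j(s_j)$ with $\gamma_j(s)=(\mathbf e_j\log s+\alpha_j(s),\beta_j(s))$. Put $\tau_j=s\gamma_j'(s)$. The $2k$ vectors $\tau_j(s_j),\tau_j'(s_j)$ are linearly independent at $s=0$, hence for small $s$.

Undo the real linear change of coordinates, and let $\Gamma_j$ be the Zariski closure in the torus of the image of $\exp\gamma_j$. It is irreducible and real, and after a translation $\Gamma_1\odot\dots\odot\Gamma_k$ is dense in $V$. For general $s_1$, a tangent vector of $\Gamma_1$ at $\exp\gamma_1(s_1)$ can be written as $\sum c_j\tau_j(s_j)$ for all general $s_2,\dots,s_k$. Differentiating in $s_j$ gives $c_j=0$ for $j\ge2$. Thus $\Gamma_1$, and likewise each $\Gamma_j$, is a curve. Translating $V$ again, we may assume that two of these curves are equal whenever they are translates of each other. This defines the classes. Let $C_j$ be the normalisation of the closure of $\Gamma_j$.

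Any partial product of the $\Gamma_j$ has a translate inside $V$, so the points of its closure have at most $k$ vanishing coordinates. Suppose that a point of $C_1$ has two vanishing coordinates. Multiply it successively by points of $C_2,\dots,C_k$, each chosen on a coordinate hyperplane not containing the previous product. At each step at most $2k$ coordinates vanish, so the product is defined and lies in the closure of the partial product. We end with a point of $X$ having $k+1$ vanishing coordinates, which is impossible. Hence the curves are admissible.

Two general points of $\prod C_j$ with the same image are related by a local biholomorphism $s\mapsto s'$ which preserves $\sum\gamma_j(s_j)$ up to a constant; here $s_j,s_j'$ are local parameters and $\gamma_j$ is the logarithm on $C_j$. The second fundamental form of $\log V$ is $\sum\gamma_j''\,ds_j^2$ modulo $W_z$, and the $\gamma_j''$ are independent modulo $W_z$. Its components therefore span the same space as the $ds_j^2$. The forms of rank one in this space are the multiples of the $ds_j^2$. So there is a permutation $\varsigma$ such that $s'_{\varsigma(j)}$ depends only on $s_j$. The differences $\gamma_{\varsigma(j)}(s'_{\varsigma(j)})-\gamma_j(s_j)$ depend on distinct variables and have constant sum, so they are constant. Thus $\Gamma_{\varsigma(j)}=c_j\Gamma_j$, and hence $\Gamma_{\varsigma(j)}=\Gamma_j$. The translation $c_j$ preserves $V$, so $c_j=1$ by Lemma \ref{lem:mh}(b). The two points therefore coincide in $Y$.
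\end{proof}

\section{Hadamard products of real curves}\label{sec:products}

Consider an arbitrary system, with curves of degrees $e_1,\dots,e_k$ and product $X$. Put
$$\mu=\frac{k!}{k_1!\cdots k_r!},\qquad D=\mu\,e_1\cdots e_k .$$
If $\nu$ is the degree of $Y\to X$, then $\nu d=D$. Therefore
\begin{equation}\label{eq:system}
\frac1{k_1!\cdots k_r!}\int_{\prod C_j}|\Omega|=\nu\MVol(V)\le\frac{\pi^{2k}D^2}\nu\le\pi^{2k}D^2 .
\end{equation}
We call the system \emph{maximal} if equality holds throughout, that is, if $\nu=1$ and $V$ is multiHarnack. For $q_j\in C_j$ let $\tau_j(q_j)$ be the derivative of $\log z$ in a local parameter, and let $\Pi_j(q_j)\subset\C^{2k}$ be the span of this vector and its conjugate. Then $\Omega\ne0$ at $q=(q_1,\dots,q_k)$ if and only if $\C^{2k}=\bigoplus_j\Pi_j(q_j)$. The conjugations of the single entries $q_j$ generate a group of order $2^k$ which preserves $\Log$, as in \cite{Nis26a} for lines. Orbits refer to this group.

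\subsection{The fibres}

\begin{lemma}\label{lem:fibres}
For a maximal system, almost every nonempty fibre of $\Log|_V$ is the image of one orbit and has exactly $2^k$ points.
\end{lemma}

\begin{proof}
For almost every $x$, all points of $V$ over $x$ are smooth, have one preimage in $Y$, and come from points $q$ with $\Omega(q)\ne0$. The $2^k$ points of the orbit of such a $q$ give distinct tangent spaces, hence distinct points of $V$.

Suppose that $q'$ gives a further point over $x$. Then the images of the two orbits are disjoint. Apply Lemma \ref{lem:mh}(a) to all pairs formed by one point from each. By multilinearity, $\det(v_1,\dots,v_k,v_1',\dots,v_k')=0$ for all $v_j\in\Pi_j(q_j)$ and $v_j'\in\Pi_j(q_j')$. On the other hand, $a$ planes of the first family and $b$ of the second span a space of dimension at least $2\max(a,b)\ge a+b$. By Rado's theorem \cite{Rad42}, subspaces of which any $l$ span dimension at least $l$, for every $l$, have linearly independent representatives. This is a contradiction.
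\end{proof}

\begin{lemma}\label{lem:dividing}
In a maximal system each $C_j\setminus\R C_j$ consists of two halves $C_j^\pm$, the form $\Omega$ does not change sign on $\prod C_j^+$, and all punctures are real.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ changes sign on a component of $\prod(C_j\setminus\R C_j)$. Then it does so across a semialgebraic hypersurface. A general point $q$ of this hypersurface avoids any given set of real codimension two. So we may assume that the map to $V$ is a local isomorphism at $q$, that the orbit of $q$ has $2^k$ distinct images, and that Lemma \ref{lem:local} applies at $q$. The exponent in that lemma is even, because the sign changes. Hence an open set of fibres contain two points close to the image of $q$, contrary to Lemma \ref{lem:fibres}.

Conjugating $q_j$ preserves $\Log$ and reverses the orientation, so it changes the sign of $\Omega$. Therefore $C_j\setminus\R C_j$ is disconnected.

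Suppose that $Z_a$ vanishes at a point of $C_1^+$. For general $q_2,\dots,q_k$, the space $U=\bigoplus_{j\ge2}\Pi_j(q_j)$ is real of codimension two. It does not contain $\rho_a$. This is clear for $k=1$. For $k\ge2$, forgetting $Z_a$ and another coordinate $Z_b$ turns $C_2,\dots,C_k$ into a system in $\PP^{2k-2}$, and Lemma \ref{lem:gp}(a) shows that $U$ is complementary to the span of $\rho_a,\rho_b$. Let $f$ be the slope of the image of $\tau_1$ in $\C^{2k}/U$, in a real basis in which $\rho_a$ has finite slope. The meromorphic function $f$ commutes with conjugation. On $C_1^+$ its imaginary part does not change sign and is not identically zero. So $f$ is not constant, and by the open mapping theorem it takes no real value on $C_1^+$. But its value at the puncture is the slope of $\rho_a$, a contradiction.
\end{proof}

\subsection{Quantum indices}
For an admissible curve with halves $C^\pm$ put
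$$\kappa(C)=\sum_{1\le a<b\le2k}\Big(\int_{C^+}d\theta_a\wedge d\theta_b\Big)\rho_a\wedge\rho_b\in\Lambda^2\R^{2k}.$$
The integrals converge, since near a puncture $d\theta$ is the sum of a smooth form and a multiple of $\rho_a\,d\arg t$. Up to the factor $\pi^2$, this is Mikhalkin's quantum index \cite{MikQ}, considered in higher-dimensional tori by Blomme \cite{Blo21}. Write $\kappa_j=\kappa(C_j)$. On the product, $\theta$ is the sum of the arguments of the factors, so Fubini's theorem gives
\begin{equation}\label{eq:wedge}
\int_{\prod C_j^+}\Omega=\kappa_1\wedge\dots\wedge\kappa_k .
\end{equation}
For a maximal system this number is nonzero, by Lemma \ref{lem:dividing}. Let $P_j\subset\R^{2k}$ be the span of the periods of $d\theta$ on $C_j^+$.

\begin{lemma}\label{lem:trace}
The curves of a maximal system are M-curves. Moreover $\kappa_1\wedge\dots\wedge\kappa_k$ does not change when an element of $P_j\wedge\R^{2k}$ is added to each $\kappa_j$.
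\end{lemma}

\begin{proof}
We use Abel's theorem in the following form \cite{Gri76}. Under a dominant generically finite rational map from a smooth projective variety to a projective space, the trace of a holomorphic form of positive degree is holomorphic, and therefore zero. We apply it to $\delta:Y\times Y\dashrightarrow\PP^{2k}$.

Let $\psi_1,\dots,\psi_l$ be imaginary parts of real holomorphic $1$-forms, each on the curve of one class. Let $\Psi_n$ be the form on $Y$ obtained by summing $\psi_n$ over the factors in its class. It is the restriction of a holomorphic form on $Y\times Y$ to the set of real points $(y,\bar y)$. Almost all fibres of $\delta$ over $\T$ consist of real points. So any nonempty exterior product $\Psi$ of the $\Psi_n$ has trace zero under $e^{2i\Arg}:Y\to\T$. Multiplying by a product $d\theta_I$ of complementary degree and integrating over $\T$, we get
$$\int_Y\operatorname{sign}(\Omega)\,\Psi\wedge d\theta_I=0.$$
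Pull this back to $\prod C_j$. The forms $\psi_n$ and $d\theta_a$ on a curve are odd under conjugation, and each term contains two of them from each curve. Hence the $2^k$ products of halves contribute equally, and $\int_{\prod C_j^+}\Psi\wedge d\theta_I=0$.

Add basis vectors $f_1,\dots,f_l$ to $\R^{2k}$. Define $\tilde\kappa_j$ like $\kappa_j$, with $d\theta$ replaced by $d\theta+\sum\psi_nf_n$, the sum being over the forms of the class of $C_j$. The computation which gives \eqref{eq:wedge} turns the vanishing of these integrals into
\begin{equation}\label{eq:trace}
\tilde\kappa_1\wedge\dots\wedge\tilde\kappa_k=\kappa_1\wedge\dots\wedge\kappa_k .
\end{equation}

Take first two forms on the curve $C$ of a class of size $s$, and let $K$ be the product of the $\kappa_j$ of the other classes. Omitting the signs $\wedge$, we have $\tilde\kappa=\kappa+f_1v_1+f_2v_2+bf_1f_2$, where $\kappa=\kappa(C)$, $v_n=\int_{C^+}\psi_n\wedge d\theta$ and $b=\int_{C^+}\psi_1\wedge\psi_2$. By \eqref{eq:trace},
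$$v_1\kappa^{s-1}K=0,\qquad b\,f_1f_2\,\kappa^{s-1}K+(s-1)f_1v_1f_2v_2\,\kappa^{s-2}K=0 .$$
Multiplying the second relation by $\kappa$ and using the first gives $b\,\kappa^sK=0$, so $b=0$. The forms $\psi$ represent the anti-invariant part of $H^1(C,\R)$, which is the cohomology of the closure of $C^+$ relative to its boundary. So the intersection form of $C^+$ vanishes. Thus $C^+$ has genus zero, and $C$ is an M-curve.

It follows that the forms $\psi$ on $C_j^+$ are the differentials of the harmonic functions which are constant on each oval. By Stokes' theorem the vectors $\int_{C_j^+}\psi\wedge d\theta$ fill $P_j$. Choose distinct indices $j_1,\dots,j_l$ and vectors $v_n\in P_{j_n}$, with corresponding forms $\psi_n$. Since all the numbers $b$ vanish, the coefficient of $f_1\cdots f_l$ in \eqref{eq:trace} gives
$$v_1\wedge\dots\wedge v_l\wedge\bigwedge_{j\notin\{j_1,\dots,j_l\}}\kappa_j=0\qquad(l\ge1).$$
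The second assertion follows by expanding the product.
\end{proof}

Let $C$ be an admissible M-curve with real punctures, and orient its ovals as the boundary of $C^+$. A \emph{word of $C$} is a concatenation of the words of its ovals, in any order and each read from any starting letter. For a word $w=a_1a_2\cdots a_L$ put $\kappa(w)=\sum_{l<n}\rho_{a_l}\wedge\rho_{a_n}$. Given one word $w_s$ for each class, put
$$M(w_1,\dots,w_r)=\frac{\kappa(w_1)^{k_1}}{k_1!}\wedge\dots\wedge\frac{\kappa(w_r)^{k_r}}{k_r!}.$$

\begin{proposition}\label{prop:M}
(a) For a maximal system, $M$ is independent of the choice of the words, and $|M|=D^2$.

(b) For a system of M-curves, each with all its punctures on one oval, $|M|\le D^2$. If equality holds, the system is maximal, and $\Omega$ has the sign of $M$ wherever it is nonzero on $\prod C_j^+$.
\end{proposition}

\begin{proof}
Modulo $P_j$ the function $\theta$ is single valued on $C_j^+$. Along the boundary it is constant between punctures and jumps by $-\pi\rho_a$ for each letter $a$. So each oval is sent to a closed polygon, and Stokes' theorem gives
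$$\kappa_j\equiv\frac12\oint\theta\wedge d\theta\equiv\frac{\pi^2}2\,\kappa(w)\pmod{P_j\wedge\R^{2k}}$$
for every word $w$ of $C_j$. In case (b) we have $P_j=0$, because the ovals without punctures generate the homology of $C_j^+$. In case (a) Lemma \ref{lem:trace} applies. In both cases \eqref{eq:wedge} becomes
$$\frac{2^k}{k_1!\cdots k_r!}\int_{\prod C_j^+}\Omega=\pi^{2k}M .$$
The integral of $|\Omega|$ over $\prod C_j$ is $2^k$ times its integral over $\prod C_j^+$. Both assertions now follow from \eqref{eq:system}, together with Lemma \ref{lem:dividing} for (a).
\end{proof}

\section{Products of lines and star polygons}\label{sec:lines}

The Pfaffian of the skew matrix with all entries $1$ above the diagonal equals $1$. Hence
\begin{equation}\label{eq:pf}
\frac{\kappa(w)^j}{j!}=\sum_{l_1<\dots<l_{2j}}\rho_{a_{l_1}}\wedge\dots\wedge\rho_{a_{l_{2j}}}.
\end{equation}
Only sets of positions carrying distinct letters contribute. If each letter occurs $e$ times, and one occurrence of each is chosen at random, such a set is retained with probability $e^{-2j}$. Therefore
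\begin{equation}\label{eq:average}
\frac{M(w_1,\dots,w_r)}{D^2}\quad\text{is the average of}\quad\frac{M(o_1,\dots,o_r)}{\mu^2}
\end{equation}
over all choices of transversals $o_s$ of the words $w_s$.

Every permutation $o$ of the letters is the word of a real line $Z_a=q-\varpi_a$, whose real points $\varpi_a$ lie in the cyclic order $o$. Thus $|M(o_1,\dots,o_r)|\le\mu^2$ by Proposition \ref{prop:M}(b). We call the tuple $(o_s)$, with its multiplicities $(k_s)$, \emph{extremal} if equality holds.

Since $\sum\rho_a=0$, the bivector $\kappa(o)$ is invariant under rotation of $o$, and it changes sign under reversal. So extremality depends only on the \emph{polygons} defined by the $o_s$, whose edges join cyclically consecutive letters. The \emph{star} $o^*$ of a polygon $o$ joins the letters at distance two in $o$. As the number of letters is odd, $o^*$ is again a polygon, and it determines $o$.

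\begin{proposition}\label{prop:star}
A tuple is extremal if and only if either $r=1$, or, up to the numbering of the classes, $r=2$, $(k_1,k_2)=(k-1,1)$ and $o_2=o_1^*$. For $r=1$, $M(o)$ is the sign of the permutation $o$.
\end{proposition}

\begin{proof}
Deleting the first letter of $o$ does not change $\kappa(o)$. For $o=(0,1,\dots,2k)$, formula \eqref{eq:pf} thus gives $\kappa(o)^k/k!=1$. A permutation of the letters acts on $\Lambda^{2k}\R^{2k}$ by its sign, which settles the case $r=1$. Likewise $\kappa(o)^{k-1}\wedge\rho_a\wedge\rho_b/(k-1)!=(-1)^{a+b+1}$ for $1\le a<b\le2k$. In $o^*=(0,2,\dots,2k,1,3,\dots,2k-1)$, the letter $a$ precedes $b>a$ unless $a$ is odd and $b$ is even. Counting the pairs $a<b$ of equal parity, the pairs (even, odd) and the pairs (odd, even), we find
$$M(o,o^*)=-2\binom k2+\binom k2-\binom{k+1}2=-k^2=-\mu^2 .$$
So the tuples in the statement are extremal.

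For the converse, note that for a system of lines $\Omega$ has density $\xi_1(q_1)\wedge\dots\wedge\xi_k(q_k)$, where for a line with points $\varpi_a$
$$\xi(q)=\sum_{0\le a<b\le2k}\frac{(\varpi_b-\varpi_a)\im q}{|q-\varpi_a|^2\,|q-\varpi_b|^2}\ \rho_a\wedge\rho_b .$$
Call a tuple \emph{definite} if this density does not take both signs, as the $q_j$ range over the upper half-plane and the lines of the classes range over all real lines with the given cyclic orders. Extremal tuples are definite by Proposition \ref{prop:M}(b). We show that a definite tuple is one of those listed.

\emph{Step 1: deletion.} Let $a,b$ be consecutive in $o_s$. Delete $a$ and $b$ from all polygons and lower $k_s$ by one, discarding the class if $k_s$ becomes $0$. We claim that the new tuple is definite. On the line of class $s$ take $\varpi_b=\varpi_a+\epsilon$, and take $q=\varpi_a+i\epsilon$ for one factor in this class. Then $\epsilon^2\xi(q)\to\frac12\rho_a\wedge\rho_b$ as $\epsilon\to0$. Modulo $\rho_a$ and $\rho_b$, the other factors are the bivectors of the lines obtained by forgetting $a$ and $b$. These lines can be prescribed arbitrarily, and the claim follows.

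\emph{Step 2: multiplicities $(1,1)$.} Divide a polygon into three consecutive nonempty arcs $A,B,B'$, and let the points $\varpi_a$ of each arc collide. Then $\xi(q)$ tends to a positive multiple of $\rho_A\wedge\rho_B$, where $\rho_A=\sum_{a\in A}\rho_a$. So the products of two such bivectors, one for each polygon, do not take both signs.

Suppose that the two pentagons share an edge. Up to renaming and reversal they are $(0,1,2,3,4)$ and $(0,1,a,b,c)$. Put $[u,v]=\rho_0\rho_1\rho_u\rho_v$, so that $[2,3]=1$ and $[2,4]=-1$. Since $(\rho_2\rho_3)(\rho_0\rho_1)=1$, all the products are nonnegative. The products
$$\big(\rho_0(\rho_1+\rho_2)\big)(\rho_1\rho_a)=-[2,a],\qquad(\rho_1\rho_2)\big(\rho_0(\rho_1+\rho_a)\big)=[2,a]$$
give $a=2$. Then $(\rho_0\rho_1)(\rho_a\rho_b)=[2,b]$ gives $b=3$, and so $c=4$. But $\big(\rho_0(\rho_1+\rho_2)\big)\big((\rho_4+\rho_0)\rho_1\big)=[2,4]=-1$, a contradiction. Hence the pentagons have no common edge, which means that $o_2=o_1^*$.

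\emph{Step 3: multiplicities $(1,1,1)$ are impossible.} A common edge of two of the heptagons would survive the deletion of a disjoint edge of the third, contrary to Step 2. So the three heptagons partition the $21$ pairs of letters. Let $x,y,z$ be consecutive in $o_1$. Then $xz$ is an edge of another heptagon, say $o_2$. Delete an edge of $o_3$ at $y$; its other end is neither $x$ nor $z$. Now $xz$ is a common edge of the two remaining pentagons, contrary to Step 2.

\emph{Step 4: multiplicities $(k-1,1)$ force $o_2=o_1^*$.} We argue by induction on $k$, starting from Step 2. Let $k\ge3$. Deleting two consecutive letters of $o_1$ commutes with taking the star. So $o_2$ and $o_1^*$ induce the same polygon on the complement of each edge of $o_1$. The complements of two adjacent edges share at least four letters. Hence $o_2$ and $o_1^*$ can be oriented so that they agree as cyclic orders on all these complements. As there are at least seven letters, every triple lies in such a complement, and therefore $o_2=o_1^*$.

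\emph{Step 5: multiplicities $(2,2)$ are impossible.} Let $o_2=(0,1,\dots,8)$. Delete its edge $\{7,8\}$, or else its edge $\{1,2\}$. By Step 4, $o_1$ induces the polygons $(0,4,1,5,2,6,3)$ and $(3,7,4,8,5,0,6)$. On the five common letters these give $(0,4,5,6,3)$ and $(3,4,5,0,6)$, which are different.

By Step 1, a definite tuple with $r\ge3$ reduces to multiplicities $(1,1,1)$, and one with $r=2$ and $k_1,k_2\ge2$ reduces to $(2,2)$. Only the listed tuples remain.
\end{proof}

\section{The classification}\label{sec:proof}

\begin{lemma}\label{lem:classif}
A system is maximal if and only if it is one of those of Definition \ref{def:H}, with one class for type I and with classes of sizes $k-1$ and $1$ for type II.
\end{lemma}

\begin{proof}
For the systems of Definition \ref{def:H}, all tuples of transversals are extremal with the same sign of $M$, by Proposition \ref{prop:star}. Hence $|M|=D^2$ by \eqref{eq:average}, and the system is maximal by Proposition \ref{prop:M}(b).

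Conversely, a maximal system consists of M-curves with real punctures, by Lemmas \ref{lem:dividing} and \ref{lem:trace}. By Proposition \ref{prop:M}(a) and \eqref{eq:average}, all tuples of transversals of all its words are extremal, with the same sign of $M$. If $r=1$, all these transversals have the same parity. Otherwise $r=2$, the multiplicities are $(k-1,1)$, and $o_2=o_1^*$ for every pair of transversals. Fixing one transversal and varying the other, we see that all transversals of all words of each curve define the same polygon. Since the sign of $M$ is fixed, they define the same cyclic order. They again have the same parity, because a rotation of an odd number of letters is even.

Suppose that the punctures of a curve do not lie on a single oval. Then two different ovals carry two different letters. Choose a word which begins with the words of these two ovals, and a transversal which has $l\ge1$ letters on the first and $l'\ge1$ on the second. By changing the starting letter of one oval we can permute its chosen letters by a cycle of length $l$, respectively $l'$. So $l$ and $l'$ are odd. But then exchanging the two ovals in the word multiplies the sign by $(-1)^{ll'}=-1$, a contradiction. For $r=1$ we have obtained type I.

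Let $r=2$. If the occurrences of a letter $a$ were not cyclically consecutive, two of them would separate two distinct letters $b,c\ne a$. The transversals would then give both cyclic orders of $a,b,c$. So each of the two words consists of $2k+1$ blocks, and $o_2=o_1^*$ gives type II.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(\mathrm a)$ holds, both inequalities of \eqref{eq:chain} are equalities. So $V$ is multiHarnack and $N=m$ almost everywhere on $\A(V)$, and Proposition \ref{prop:nofold} gives $(\mathrm b)$. If $(\mathrm b)$ holds, Proposition \ref{prop:product} writes a translate of $V$ as the product of a maximal system, and Lemma \ref{lem:classif} gives $(\mathrm d)$. If $(\mathrm d)$ holds, the system is maximal by Lemma \ref{lem:classif}. Thus $\MVol(V)=\pi^{2k}d^2$, and $N=2^k$ almost everywhere on the amoeba by Lemma \ref{lem:fibres}. This is $(\mathrm c)$. Finally $(\mathrm c)$ implies $(\mathrm a)$ with $m=2^k$.
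\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The product of any system is in general position. For a Harnack variety the system is maximal, so the finite map $Y\to X$ is birational. Hence $Y$ is the normalisation and $d=D$. Choose $q_j\in C_j$ on $\{Z_j=0\}$ for $j=1,\dots,k$. Near this point $Y$ is isomorphic to $\prod C_j$, and $z_j$ is a unit times a power of a local parameter of $C_j$. Absorbing the units into the parameters gives a corner. Products of symmetric powers of M-curves are maximal, by Franz \cite{Fra18} and the K\"unneth formula.

Any word in which all letters occur $e$ times is the word of a rational admissible curve: take for $Z_a$ real polynomials of degree $e$ with real roots in the prescribed order. Now let $C$ be an M-curve of genus $g\ge1$, and choose $2k+1$ disjoint arcs and a point $p$ on one oval. The classes of $E-ep$, with $E$ effective of degree $e$ and supported in a given arc, lie in the identity component of the real Jacobian. For $e=g$ they form a set with nonempty interior, so for all large $e$ they fill this compact connected group. We can thus choose linearly equivalent effective divisors, one on each arc. They are the divisors of real sections $Z_a$, numbered in any order we like, and these give the words required for either type.
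\end{proof}

\begin{example}
Take for $C$ and $C'$ general real lines with polygons $o$ and $o^*$. The coordinates of $C^{\odot(k-1)}\odot C'$ are $2k+1$ bilinear forms on $\PP^{k-1}\times\PP^1$ which span all such forms. So the Segre variety $\PP^{k-1}\times\PP^1$, placed in a suitable hyperplane of $\PP^{2k}$, is a smooth Harnack variety of degree $k$. Its amoeba has volume $k^2\pi^{2k}/2^k$.
\end{example}

\begin{example}
For $k\ge2$ the word of a curve of type I need not consist of $2k+1$ blocks. A conic of $\PP^4$ with the word $0\,1\,1\,2\,2\,0\,3\,3\,4\,4$ has the transversals $01234$ and $12034$, which are both even. Its square is a projected Veronese surface, whose amoeba has volume $4\pi^4$.
\end{example}

\section{Open problems}\label{sec:open}

Every $k$-plane in general position is multiHarnack \cite[Proposition 8]{Mik17}, so the condition on folds in Theorem \ref{thm:main}$(\mathrm b)$ cannot be omitted.

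\begin{problem}
Is every multiHarnack variety in general position either linear or a translate of a Harnack variety? A positive answer would describe all the varieties in general position asked for in \cite[Problem 3.3]{Mik17}.
\end{problem}

The corner is used only in Section \ref{sec:corner}. General position is used there and in the classification of the factors. Without it the list is longer, since it must include the Cartesian products of simple Harnack curves.

\begin{problem}
Remove the hypothesis on the corner. More generally, decide whether every irreducible multiHarnack variety with a full-dimensional amoeba, on which $N$ is constant almost everywhere, is a translate of a Hadamard product of real curves.
\end{problem}

\end{document}
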